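\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}\def\T{{\mathbb T}}
\def\A{{\mathcal A}}\def\G{{\mathcal G}}
\def\SU{{\rm SU}}\def\U{{\rm U}}\def\SO{{\rm SO}}\def\Or{{\rm O}}
\def\Sp{{\rm Sp}}\def\Spin{{\rm Spin}}\def\Pin{{\rm Pin}}
\def\Ad{\mathop{\rm Ad}\nolimits}\def\Ker{\mathop{\rm Ker}\nolimits}
\def\Pf{\mathop{\rm Pf}\nolimits}\def\ch{\mathop{\rm ch}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\rKO{\widetilde{KO}}\def\tp{{\rm top}}
\def\ep{\epsilon}\def\si{\sigma}\def\ga{\gamma}\def\de{\delta}
\def\al{\alpha}\def\be{\beta}\def\la{\lambda}\def\La{\Lambda}
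\def\op{\oplus}\def\ot{\otimes}\def\ra{\rightarrow}
\begin{document}
\title{Pfaffians of overlap Dirac operators in dimensions $8k$ and $8k+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a compact connected Lie group, and $D$ the overlap Dirac operator in a real representation of $G$ on a periodic lattice of dimension $d=8k$ or $8k+1$. In the continuum these dimensions carry Majorana fermions, whose Pfaffian is a square root of the Dirac determinant. Inagaki and Suzuki observed that the lattice action has no Majorana decomposition, leaving the problem of whether $\det D$ and the fermion correlation functions can still be factorized smoothly and gauge invariantly.

We solve this problem. A factorization exists on the whole space of admissible gauge fields, for every lattice size and with an admissibility bound independent of the size, if and only if a mod 2 invariant of $G$-bundles on the $(d+1)$-torus vanishes.

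We compute this invariant for the gauginos of minimal super Yang--Mills theory in dimensions 8 and 9. For $G$ simple and simply connected, a gauge invariant lattice Pfaffian exists exactly when the Dynkin diagram has no double edge. It can be taken real, except in dimension 9 for $\SU(3)$, $\SU(N)$ with $N\ge5$, and $E_6$, where we construct it with an explicit local phase.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

Let $G$ be a compact connected Lie group, $\rho$ a real representation of $G$, and $\La$ a finite periodic lattice of dimension $d$. Write $\A_\ep$ for the space of {\it admissible\/} $G$-gauge fields on $\La$, those whose plaquettes lie within $\ep$ of the identity. For $\ep$ small, Neuberger's {\it overlap Dirac operator\/} $D(U)$ \cite{Neub1} is a smooth, local, gauge covariant function of $U\in\A_\ep$ \cite{HJL}. Its determinant is the partition function of a lattice Dirac fermion.

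A {\it Majorana fermion\/} is half of a Dirac fermion, and its partition function should be a smooth square root of $\det D$. Usually one obtains this as the Pfaffian of $CD$, where $C$ is a charge conjugation matrix making $CD$ antisymmetric. Suppose $d=8k$ or $8k+1$. Then the continuum Dirac operator is real and antisymmetric, but the Wilson term, which is needed on the lattice to remove doublers, is symmetric. So there is no antisymmetric matrix $CD$ available. The cases $d=8,9$ include the gauginos of minimal super Yang--Mills theory.

Inagaki and Suzuki \cite{InSu} studied this difficulty. They found that overlap prescriptions do not give a factorization of the determinant either, argued that the cause is the global gauge anomaly of real Weyl fermions in dimension $8k$, and identified it as an obstacle to putting super Yang--Mills theory on the lattice. The anomaly rules out a formula valid for every $(G,\rho)$. It does not decide what happens for a given pair $(G,\rho)$.

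Here we decide this. We define a {\it Pfaffian structure\/} on $\A_\ep$ to be a continuous choice of sign for the generating function of all Majorana correlation functions. It gives a real analytic, gauge invariant function $\Pf D$ with $(\Pf D)^2=\det D$. Theorem \ref{thmA} says that Pfaffian structures exist on all lattices if and only if a class in $\rKO(S^{d+1})\cong\Z_2$ vanishes for every $G$-bundle on the torus $\T^{d+1}$. The bound on $\ep$ does not depend on the lattice, and all topological sectors are included.

Theorem \ref{thmB} treats the adjoint representation of every simple, simply connected group in dimensions 8 and 9. For example, the $\SU(N)$ gaugino in dimension 8 has a smooth, real, exactly gauge invariant lattice Pfaffian for all $N$, and so does the $E_8$ gaugino in dimensions 8 and 9. For $\Sp(r)$ and $\Spin(2r+1)$ with $r\ge2$, and for $F_4$, there is no Pfaffian structure on large lattices, even if we allow an arbitrary nonlocal phase.

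Our results concern the fermion integral. We do not construct a local Majorana action or discuss supersymmetry of a continuum limit, and we do not treat the Majorana--Weyl problem in dimension $8k+2$, which is also raised in \cite{InSu}.

The proof needs no description of the topology of $\A_\ep$. The sign ambiguity of the Pfaffian is a double cover, whose monodromy makes sense for any loop of almost commuting orthogonal matrices. This monodromy is additive under direct sums, and is unchanged when one inserts a slice into the lattice. It therefore descends to the group completion $KO(\T^{d+1})$ of the monoid of real vector bundles on the continuum torus, where it can be computed.

Section \ref{s2} defines Pfaffian structures and states the existence criterion. Section \ref{s3} gives the results for gauginos and reviews earlier work. Theorems \ref{thmA} and \ref{thmB} are proved in \S\ref{s4} and \S\ref{s5}.

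\section{Pfaffian structures on spaces of lattice gauge fields}
\label{s2}

Throughout, $k\ge1$ and $d\in\{8k,8k+1\}$. We fix real symmetric matrices $\ga_1,\ldots,\ga_{8k+1}$ on $S=\R^{2^{4k}}$ with $\ga_\mu\ga_\nu+\ga_\nu\ga_\mu=2\de_{\mu\nu}$. Norms are operator norms, and $A^*$ is the adjoint of $A$.

\subsection{Background on overlap operators}

\begin{dfn}
\label{defWilson}
Let $T=(T_1,\ldots,T_d)$ be orthogonal operators on a finite-dimensional Euclidean space $W$. Set $b_\mu=1-\frac12(T_\mu+T_\mu^*)$ and $s_\mu=\frac12(T_\mu-T_\mu^*)$. The {\it Wilson kernel\/} of $T$ is the operator
\[
A=A(T)=1-\textstyle\sum_{\mu=1}^d(b_\mu\ot1+s_\mu\ot\ga_\mu)\quad\text{on }H=W\ot S.
\]
If $A$ is invertible, $V=A(A^*A)^{-1/2}$ is orthogonal, and the {\it overlap Dirac operator\/} is $D=1-V$.
\end{dfn}

The following estimate is well known \cite{HJL}.

\begin{lem}
\label{lemGap}
There is\/ $\de_d>0,$ depending only on\/ $d,$ such that\/ $A^*A\ge\frac12$ whenever\/ $\Vert[T_\mu,T_\nu]\Vert<\de_d$ for all\/ $\mu,\nu$.
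\end{lem}

\begin{proof}
Let $\de$ bound the commutators. Expanding, and using $-s_\mu^2=2b_\mu-b_\mu^2$, gives $A^*A=1+\sum_{\mu\ne\nu}b_\mu b_\nu+O(\de)$. Since $b_\mu=\frac12(1-T_\mu)^*(1-T_\mu)$, we have $b_\mu b_\nu=\frac14B^*B+O(\de)$ for $B=(1-T_\nu)(1-T_\mu)$. The constants depend only on $d$.
\end{proof}

\begin{dfn}
\label{defLattice}
Fix a compact connected Lie group $G\subset\Or(N_0)$ and a representation $\rho:G\ra\SO(N_\rho)$. Let $\La=\prod_{\mu=1}^d\Z/L_\mu\Z$ with $L_\mu\ge1$, and write $\hat\mu$ for the $\mu^{\rm th}$ unit vector. A {\it gauge field\/} $U$ consists of elements $U_{x,\mu}\in G$ for $x\in\La$ and $1\le\mu\le d$. Write $\A_\ep$ for the open set of gauge fields with
\[
\Vert U_{x,\mu}U_{x+\hat\mu,\nu}-U_{x,\nu}U_{x+\hat\nu,\mu}\Vert<\ep\quad\text{for all }x,\mu,\nu.
\]
The connected group $\G=G^\La$ acts on $\A_\ep$ by $(g\cdot U)_{x,\mu}=g_xU_{x,\mu}g_{x+\hat\mu}^{-1}$.

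A {\it boundary condition\/} is an element $\si\in\{\pm1\}^d$. Let $W$ be the space of maps $\psi:\Z^d\ra\R^{N_\rho}$ with $\psi(x+L_\mu\hat\mu)=\si_\mu\psi(x)$, and set
\[
(T_\mu\psi)(x)=\rho(U_{x,\mu})\psi(x+\hat\mu).
\]
As $\rho$ is Lipschitz, $\Vert[T_\mu,T_\nu]\Vert=O(\ep)$ uniformly in $\La$. We always take $\ep$ small enough for Lemma \ref{lemGap} to apply. Then $V(U)$ and $D(U)$ are real analytic, $\G$-equivariant functions of $U\in\A_\ep$.
\end{dfn}

\subsection{Pfaffian structures}

Although $D$ is not antisymmetric, orthogonality of $V$ implies that $D^{-1}-\frac12$ is. This is the usual overlap propagator with its contact term removed. Thus Wick's rule determines all Majorana correlation functions up to one overall sign.

\begin{dfn}
\label{defMaj}
Let $V$ be an orthogonal operator on a Euclidean space $H$ of dimension $n$, and $D=1-V$. Choose an orthonormal basis $e_1,\ldots,e_n$ such that $e_1,\ldots,e_q$ span $\Ker D$. Let $D'$ be the restriction of $D$ to $(\Ker D)^\perp$, and set $K=(D')^{-1}-\frac12$. The two {\it Majorana vectors\/} of $V$ are
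\begin{equation}
\label{eqMaj}
\pm\,2^{q/2}(\det D')^{1/2}\;e_1\wedge\cdots\wedge e_q\wedge\exp\Bigl(\textstyle\sum_{i,j>q}K_{ij}\,e_i\wedge e_j\Bigr)\in\bigwedge^*H.
\end{equation}
Up to normalization of the sources, this is the generating function of a Majorana fermion with propagator $K$ and zero modes $e_1,\ldots,e_q$.
\end{dfn}

\begin{lem}
\label{lemPin}
The pairs\/ $(V,Z),$ with\/ $Z$ a Majorana vector of\/ $V,$ form a real analytic double cover of\/ $\Or(H)$. It is the pullback of\/ $\Pin(H)\ra\Or(H)$ by\/ $V\mapsto-V$.
\end{lem}

\begin{proof}
Use the Clifford algebra with $v^2=-\vert v\vert^2$, identified with $\bigwedge^*H$ as a vector space, and the twisted adjoint action \cite{ABS}. On $\Ker D$ the operator $-V$ is $-1$, which lifts to $e_1\cdots e_q$. On $(\Ker D)^\perp$ it is a direct sum of an identity operator and plane rotations through angles $\vert\theta\vert<\pi$. Such a rotation of $\langle e_i,e_j\rangle$ lifts to $\cos\frac\theta2\,(1+\tan\frac\theta2\,e_ie_j)$. On this plane $\det D'=4\cos^2\frac\theta2$ and $2K_{ij}=\tan\frac\theta2$. Multiplying, we see that the vectors \eqref{eqMaj} are $2^{n/2}$ times the two lifts of $-V$.
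\end{proof}

\begin{dfn}
\label{defPf}
In the situation of Definition \ref{defLattice}, a {\it Pfaffian structure\/} on $\A_\ep$ is a continuous map $Z:\A_\ep\ra\bigwedge^*H$ such that $Z(U)$ is a Majorana vector of $V(U)$ for every $U$.

By Lemma \ref{lemPin}, $Z$ is real analytic. Also $Z(g\cdot U)=\pm g\cdot Z(U)$ for $g\in\G$, and the sign is $+$ because $\G$ is connected. Hence the degree zero part of $Z$, written $\Pf D$, is a real analytic, gauge invariant function with $(\Pf D)^2=\det D$.

A {\it complex Pfaffian structure\/} is a continuous $\G$-equivariant map $Z:\A_\ep\ra\bigwedge^*H\ot\C$ such that each $Z(U)$ is a Majorana vector of $V(U)$ times some $u\in\U(1)$. Then $w=u^2$ is a well defined, continuous, gauge invariant function $\A_\ep\ra\U(1)$, which we call the {\it twist\/} of $Z$.
\end{dfn}

\begin{rem}
{\bf(a)} On a component of $\A_\ep$ where $\det D$ is not identically zero, every real analytic square root of $\det D$ comes from a Pfaffian structure. This is because locally it must equal the degree zero part of exactly one of the two local sections of the cover in Lemma \ref{lemPin}.
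\smallskip

\noindent{\bf(b)} If $d=8k$ then $\ga_{8k+1}A$ is symmetric, and $\ga_{8k+1}V$ is its sign. So Pfaffian structures correspond to orientations of the bundle of negative eigenspaces of $\ga_{8k+1}A$. These are real Weyl fermion measures in the sense of L\"uscher \cite{Lusc2}, with zero measure term.
\end{rem}

\subsection{The existence criterion}

\begin{dfn}
\label{defAnom}
Write $\T^{d+1}=S^1\times\T^d=(\R/\Z)^{d+1}$, with coordinates numbered $0,1,\ldots,d$. For $J\subseteq\{0,\ldots,d\}$, let $\T^J$ be the product, and $S^J$ the smash product, of the circles in $J$. Pullback along the quotient maps gives the standard splitting
\[
KO(\T^{d+1})=\textstyle\bigoplus_J\rKO(S^J),
\]
and similarly in complex K-theory. Write $x_J$ for the components of a class $x$, and $x_\tp\in\rKO(S^{d+1})=\Z_2$ for the component with $J=\{0,\ldots,d\}$.

For $\tau\in\{\pm1\}^d$ let $\ell_\tau$ be the flat real line bundle with holonomy $\tau_\mu$ in direction $\mu\ge1$, and trivial holonomy in direction 0. The {\it anomaly\/} of a principal $G$-bundle $P\ra\T^{d+1}$ is
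\[
a_\si(P)=\bigl(\rho(P)\ot\ell_{-\si}\bigr)_\tp\in\Z_2,
\]
where $\rho(P)$ is the associated real vector bundle.
\end{dfn}

Our first main result is proved in \S\ref{s4}.

\begin{thm}
\label{thmA}
There exists\/ $\ep_0>0,$ depending only on\/ $d,$ $G\subset\Or(N_0)$ and\/ $\rho,$ such that the following hold for all\/ $0<\ep\le\ep_0$ and all\/ $\si$.
\begin{itemize}
\item[{\bf(a)}] If\/ $a_\si(P)=0$ for every principal\/ $G$-bundle\/ $P\ra\T^{d+1},$ then\/ $\A_\ep$ has a Pfaffian structure for every lattice\/ $\La$.
\item[{\bf(b)}] If\/ $a_\si(P)\ne0$ for some\/ $P,$ then\/ $\A_\ep$ has no Pfaffian structure once\/ $\min_\mu L_\mu$ is large enough.
\end{itemize}
\end{thm}

\section{Gauginos in super Yang--Mills theory}
\label{s3}

We now take $\rho$ to be the adjoint representation. If $R$ is a unitary representation of $G$, Definition \ref{defLattice} applied to the underlying real representation gives an operator $V_R(U)$ which is complex linear and unitary. Our second main result is proved in \S\ref{s5}.

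\begin{thm}
\label{thmB}
Let\/ $G$ be compact, simple and simply connected, and\/ $\rho=\Ad$. There exists\/ $\ep_0>0,$ independent of the lattice, such that the following hold for all\/ $0<\ep\le\ep_0$ and all boundary conditions\/ $\si$.
\begin{itemize}
\item[{\bf(a)}] Let\/ $d=8,$ and\/ $G$ be\/ $\SU(N),$ $\Spin(2r),$ $E_6,E_7,E_8$ or\/ $G_2$. Then\/ $\A_\ep$ has a Pfaffian structure for every lattice. For\/ $\SU(N)$ this holds in every dimension\/ $d=8k$.
\item[{\bf(b)}] Let\/ $d=9,$ and\/ $G$ be\/ $\SU(2),$ $\SU(4),$ $\Spin(2r),$ $E_7,E_8$ or\/ $G_2$. Then\/ $\A_\ep$ has a Pfaffian structure for every lattice.
\item[{\bf(c)}] Let\/ $d=9,$ and\/ $G$ be\/ $\SU(N)$ with\/ $N=3$ or\/ $N\ge5,$ or\/ $E_6$. Then\/ $\A_\ep$ has no Pfaffian structure for\/ $\min_\mu L_\mu$ large. But for every lattice it has a real analytic complex Pfaffian structure with twist\/ $w=\det_\C V_R,$ where\/ $R=\bigwedge^2\C^N$ for\/ $\SU(N),$ and\/ $R=\mathbf{27}$ for\/ $E_6$.
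\item[{\bf(d)}] Let\/ $d=8$ or\/ $9,$ and\/ $G$ be\/ $\Spin(2r+1)$ or\/ $\Sp(r)$ with\/ $r\ge2,$ or\/ $F_4$. Then\/ $\A_\ep$ has no complex Pfaffian structure for\/ $\min_\mu L_\mu$ large.
\end{itemize}
\end{thm}

\begin{rem}
{\bf(a)} The phase in Theorem \ref{thmB}(c) has logarithmic derivative $\frac12\Tr_\C(V_R^{-1}{\rm d}V_R)$. This is an exponentially local function of the gauge field, by Lemma \ref{lemGap} and the polynomial expansion of $(A^*A)^{-1/2}$ in \cite{HJL}. One can regard the phase as a lattice Chern--Simons term at half-integer level.
\smallskip

\noindent{\bf(b)} We compare our results with earlier work on the lattice. In dimension 4, Neuberger \cite{Neub2} and B\"ar and Campos \cite{BaCa} found Witten's $\SU(2)$ anomaly as an obstruction of the kind in Theorem \ref{thmA}(b). Suzuki \cite{Suzu} constructed the measure for real representations in dimension 4, and Clancy, Kaplan and Sen \cite{CKS} give overlap operators for Majorana fermions which admit a mass term. No such mass term exists for a single fermion in our situation. The obstruction in Theorem \ref{thmA}(b) is the one anticipated by Inagaki and Suzuki \cite{InSu}. To our knowledge the existence statements in Theorems \ref{thmA}(a) and \ref{thmB}(a)--(c) are new.

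Lattice index theorems have been proved by Adams \cite{Adam}, Yamashita \cite{Yama}, Kubota \cite{Kubo} and Aoki et al.\ \cite{AFFMOY}. This literature includes mod 2 indices, and Kubota works with almost commuting matrices. Proposition \ref{propIndex} below is a result of the same kind. We deduce the form we need from the integer index theorem by an elementary argument.
\smallskip

\noindent{\bf(c)} In the continuum, the anomalies of the groups in Theorem \ref{thmB}(d) in dimension 8 are discussed by Garc\'\i a-Etxebarria et al.\ \cite{GHOTY}. Vanishing of the gaugino anomaly on a spin 8-manifold amounts to orientability of the space of connections modulo gauge, which Joyce and Upmeier \cite{JoUp2} study using bordism. In \S\ref{s52} we use their method of reducing to $E_8$ along homomorphisms whose Lie algebra cokernel is complex. On a torus no bordism calculation is needed.
\end{rem}

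A Pfaffian structure is unique up to one sign on each component of $\A_\ep$. Our proof does not select these signs.

\begin{quest}
In Theorem\/ {\rm\ref{thmB}(a),(b),} is there a natural choice of Pfaffian structure, invariant under lattice translations?
\end{quest}

\section{Proof of Theorem \ref{thmA}}
\label{s4}

\subsection{The monodromy of a vector bundle}

\begin{dfn}
Let $A$ be an automorphism of a Euclidean vector bundle $H\ra S^1$. By Lemma \ref{lemPin}, the Majorana vectors of $A(A^*A)^{-1/2}$ form a double cover of $S^1$. Write $m(A)\in\Z_2$ for its monodromy.

An {\it almost commuting loop\/} is a tuple $T=(T_1,\ldots,T_d)$ of orthogonal automorphisms of a Euclidean vector bundle $W\ra S^1$, with all $\Vert[T_\mu,T_\nu]\Vert<\de_d$. We set $m(T)=m(A(T))$.
\end{dfn}

\begin{lem}
\label{lemM}
The invariant\/ $m(T)$ is constant in continuous families and additive under direct sums. It vanishes if\/ $T_\mu=-1$ for some\/ $\mu$.
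\end{lem}

\begin{proof}
The first claim is homotopy invariance of covering spaces. The second holds because the Majorana vectors of $V\op V'$ are the wedge products of those of $V$ and $V'$, by \eqref{eqMaj}. If $T_\mu=-1$ then $b_\mu=2$, and all $b_\nu\ge0$, so $A+A^*\le-2$. The straight line from $A$ to $-1$ therefore consists of invertible operators. The Majorana vectors of $-1$ are two constant scalars, so $m(-1)=0$.
\end{proof}

\begin{dfn}
Let $E\ra S^1\times\T^d$ be a Euclidean vector bundle, with a metric connection $\nabla$ of curvature $F$. A {\it grid\/} $\Gamma$ consists, for each $\mu=1,\ldots,d$, of an integer $L_\mu\ge1$ and a nondecreasing real sequence $(z^\mu_j)_{j\in\Z}$ with $z^\mu_{j+L_\mu}=z^\mu_j+1$. We allow repeated terms. Write $h_\mu=\max_j(z^\mu_{j+1}-z^\mu_j)$. Call $\Gamma$ {\it fine\/} if $h_\mu h_\nu\sup\Vert F_{\mu\nu}\Vert<\de_d$ for all $1\le\mu<\nu\le d$.

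Each $x\in\La=\prod_\mu\Z/L_\mu\Z$ gives a point $z_x=(z^\mu_{x_\mu})_\mu$ of $\T^d$. Let $W=\bigoplus_{x\in\La}E\vert_{S^1\times\{z_x\}}$, and let $(T_\mu\psi)(x)$ be the parallel transport of $\psi(x+\hat\mu)$ to $z_x$ along the grid edge. The holonomy round a rectangle differs from 1 by at most its area times $\sup\Vert F_{\mu\nu}\Vert$. So if $\Gamma$ is fine, $T$ is an almost commuting loop. Set $m(E,\nabla,\Gamma)=m(T)$.
\end{dfn}

\begin{prop}
\label{propGrid}
The value\/ $m(E,\nabla,\Gamma)$ depends only on the isomorphism class of\/ $E,$ and defines a homomorphism\/ $m:KO(\T^{d+1})\ra\Z_2$.
\end{prop}

\begin{proof}
Moving $\Gamma$ linearly to the uniform grid $z^\mu_j=j/L_\mu$ does not increase any $h_\mu$. So by Lemma \ref{lemM}, $m(E,\nabla,\Gamma)$ depends on the fine grid $\Gamma$ only through $(L_1,\ldots,L_d)$.

Next increase $L_\mu$ by one, by inserting a copy $j'$ of the index $j$ immediately after $j$, at the same position. The new grid is fine. Its bundle is $W'=W\op W_j$, where $W_j$ is a second copy of the slice $x_\mu=j$ of $W$. Its operators are
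\[
T'_\nu=T_\nu\op T_\nu\vert_{W_j}\quad(\nu\ne\mu),\qquad T'_\mu=X\circ(T_\mu\op1),
\]
where $X$ exchanges the slices $j,j'$ and fixes the others. Replace $X$ by the operator $X_\theta$ which acts on these two slices by
\[
\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix},\qquad 0\le\theta\le\tfrac\pi2,
\]
and fixes the others. It is orthogonal and commutes with $T'_\nu$ for $\nu\ne\mu$, so the norms of the commutators do not depend on $\theta$. At $\theta=\frac\pi2$ we have $T'$. At $\theta=0$ we have the direct sum of $T$ and a loop on $W_j$ whose $\mu^{\rm th}$ operator is $-1$. Lemma \ref{lemM} gives $m(T')=m(T)$. Hence $m(E,\nabla,\Gamma)$ is independent of $\Gamma$.

Any two metric connections are joined by a segment, and there is a grid which is fine for all connections on the segment. Also, isomorphic Euclidean bundles are isometric. So $m$ depends only on the isomorphism class of $E$. It is additive by Lemma \ref{lemM}, and therefore extends to the group completion.
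\end{proof}

To evaluate $m$ we use one case of the integer lattice index theorem.

\begin{thm}[Yamashita \cite{Yama}, Kubota \cite{Kubo}]
\label{thmYK}
Let\/ $E\ra\T^{8k}$ be a Hermitian vector bundle with unitary connection, and let\/ $T_1,\ldots,T_{8k}$ be its parallel transport operators on the uniform grid with\/ $L$ points in each direction. For\/ $L$ large, the Hermitian operator\/ $\ga_{8k+1}A(T)$ is invertible, with signature\/ $\pm2\int_{\T^{8k}}\ch_{4k}(E)$.
\end{thm}

\begin{prop}
\label{propIndex}
We have\/ $m(x\ot\ell_\si)=(x\ot\ell_{-\si})_\tp$ for all\/ $x\in KO(\T^{d+1})$ and all\/ $\si$.
\end{prop}

\begin{proof}
Let $\ell=\ell_{(-1,\ldots,-1)}$. As $\ell_\si=\ell_{-\si}\ot\ell$, it is enough to prove that $m(x\ot\ell)=x_\tp$.

Suppose $E$ is pulled back along the projection forgetting coordinate $\mu$, and give it a pulled back connection. If $\mu=0$ the loop is constant, so $m(E\ot\ell)=0$. If $\mu\ge1$ then $F_{\mu\nu}=0$ for all $\nu$, so there is a fine grid with $L_\mu=1$. On this grid $E\ot\ell$ has $T_\mu=-1$, so again $m(E\ot\ell)=0$. Thus $x\mapsto m(x\ot\ell)$ kills every summand $\rKO(S^J)$ except the top one, which is $\Z_2$. It remains to show that $m$ is not identically zero.

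Complexification $\rKO(S^{8k})\ra\widetilde K(S^{8k})$ is an isomorphism. So there is a real bundle $E_1\ra\T^{8k}$ with $\int\ch_{4k}(E_1\ot\C)=1$. Let $E$ be the tensor product of its pullback to $\T^{d+1}$ with the M\"obius bundle in direction 0. If $d=8k+1$ we take $L_d=1$, so that $T_d=1$ contributes nothing to $A$. In both cases the loop is given by the constant operator $A$ of $E_1$ on a space $H$, with the two ends glued by $-1$. This gluing multiplies \eqref{eqMaj} by
\[
(-1)^q=\det(-V)=\mathop{\rm sign}\det A,
\]
since $n=\dim H$ is even. Now $\ga_{8k+1}$ has $n/2$ negative eigenvalues, and by Theorem \ref{thmYK}, $\ga_{8k+1}A$ has $n/2\pm1$. Hence $\det A<0$ and $m(E)=1$.
\end{proof}

\subsection{Interpolating admissible fields}

The next proposition is a version for loops of a standard construction, going back to L\"uscher \cite{Lusc1} and to the theory of almost flat bundles \cite{CGM}. In its statement and proof we use lattice units, so that $\T^d=\prod_\mu\R/L_\mu\Z$. The constants in $O(\ep)$ depend only on $d,G,\rho$.

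\begin{prop}
\label{propInterp}
Let\/ $\ep$ be small, depending only on\/ $d,G,\rho,$ and let\/ $(U^t)_{t\in S^1}$ be a smooth loop in\/ $\A_\ep$. Then there are a principal\/ $G$-bundle\/ $P\ra S^1\times\T^d,$ a metric connection on the vector bundle\/ $\rho(P)$ with\/ $F_{\mu\nu}=O(\ep)$ for\/ $1\le\mu,\nu\le d,$ and an orthonormal frame of\/ $\rho(P)$ over\/ $S^1\times\La,$ in which parallel transport from\/ $(t,x+\hat\mu)$ to\/ $(t,x)$ is\/ $\rho(U^t_{x,\mu})$.
\end{prop}

\begin{proof}
Embed $G$ in $\hat G=\Or(N_0)\times\Or(N_\rho)$ by $g\mapsto(g,\rho(g))$, acting on $\R^M=\R^{N_0}\op\R^{N_\rho}$. We work on $\R^d$, make all choices periodically, and omit $t$ from the notation.

Choose a smooth function $\phi\ge0$ with compact support in $(-1,1)$ and $\sum_{j\in\Z}\phi(s-j)^2=1$. Set $\phi_x(z)=\prod_\mu\phi(z_\mu-x_\mu)$ for $x\in\Z^d$. For each unordered pair $x,y$ of vertices of a common unit cube, choose a shortest lattice path between them, and let $g_{xy}\in G$ be the product of the link variables along it. Thus $g_{xx}=1$, $g_{x,x+\hat\mu}=U_{x,\mu}$ and $g_{yx}=g_{xy}^{-1}$. Define a symmetric block matrix on $\bigoplus_x\R^M$ by
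\[
h(z)=\bigl(\phi_x(z)\phi_y(z)\,g_{xy}\bigr)_{x,y}.
\]
For $z$ in a given unit cube, only the $2^d$ vertices of that cube contribute.

Fix $t$ and a cube. Gauge the links on a spanning tree of the cube to 1, which conjugates $h(z)$ by an orthogonal matrix independent of $z$. Admissibility then gives $g_{xy}=1+O(\ep)$. So $h=h_0\ot1+O(\ep)$ in $C^1$ as a function of $z$, where $h_0(z)$ is projection onto the unit vector $(\phi_x(z))_x$. For small $\ep$, the spectral projection $p$ of $h$ for the interval $(\frac12,\infty)$ is therefore smooth in $(t,z)$, has rank $M$, and satisfies $p=h_0\ot1+O(\ep)$ in $C^1$ as a function of $z$.

Give the image of $p$ the connection $p\circ{\rm d}$. It splits, with its connection, as $E_0\op E$ with ranks $N_0,N_\rho$. Its curvature $p[\partial_\mu p,\partial_\nu p]p$ is $O(\ep)$, because the real line bundle defined by $h_0$ is flat. Along the edge from $x$ to $y=x+\hat\mu$ we have $p=h$, and the sections $(\phi_xv,\phi_yg_{yx}v)$ for $v\in\R^M$ are parallel. So the parallel transports of $E$ are as required.

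It remains to find $P$ with $\rho(P)\cong E$. Let $Q$ be the $\hat G$-bundle of frames of $E_0\op E$. The sets $O_x=\{\phi_x>2^{-d}\}$ cover $\R^d$. Over $S^1\times O_x$, let $f_x$ be the isometric factor in the polar decomposition of $p\circ\iota_x$, where $\iota_x$ is the inclusion of the $x^{\rm th}$ copy of $\R^M$. This is a section of $Q$, and the estimate for $p$ gives $f_x^*f_y=g_{xy}+O(\ep)$ on overlaps. Hence the local sections $f_xG$ of $Q/G$ are within $O(\ep)$ of one another.

Embed $\hat G/G$ equivariantly in an orthogonal representation of $\hat G$. Average the local sections in the associated vector bundle using a partition of unity, and project to the nearest point of $Q/G$. For small $\ep$ this defines a global section of $Q/G$, that is, a reduction $P$ of $Q$ to $G$. Then $\rho(P)\cong E$.
\end{proof}

We can now prove Theorem \ref{thmA}. Choose $\ep_0$ so that Lemma \ref{lemGap} and Proposition \ref{propInterp} apply, and the curvature bound in the latter is less than $\de_d$. A Pfaffian structure is a section of a double cover of the manifold $\A_\ep$, so one exists if and only if the monodromy vanishes on all smooth loops.

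For (a), take a smooth loop and apply Proposition \ref{propInterp}. The lattice is a fine grid for $\rho(P)\ot\ell_\si$, and the resulting operators $T_\mu$ are those of Definition \ref{defLattice}. By Propositions \ref{propGrid} and \ref{propIndex} the monodromy is $m(\rho(P)\ot\ell_\si)=a_\si(P)=0$.

For (b), choose a connection on $P$. As $G$ is connected, we may trivialize $P$ over $S^1\times\La$, where $\La$ is embedded as a uniform grid. For $\min_\mu L_\mu$ large, parallel transport along the edges gives a loop in $\A_\ep$, which we call the {\it sampled loop\/} of $P$. Its monodromy is $m(\rho(P)\ot\ell_\si)=a_\si(P)\ne0$. This completes the proof.

\section{Proof of Theorem \ref{thmB}}
\label{s5}

\subsection{Even classes}

We recall some consequences of Bott periodicity. The generator $\eta\in\rKO(S^1)$ satisfies $2\eta=0$ and $\eta^3=0$. We have $\rKO(S^{8k-1})=0$ and $\rKO(S^{8k})=\Z$, and multiplication by $\eta$ and $\eta^2$ maps the latter onto $\rKO(S^{8k+1})=\Z_2$ and $\rKO(S^{8k+2})=\Z_2$. Realification $\widetilde K(S^j)\ra\rKO(S^j)$ is multiplication by 2 for $j=8k$, is zero for $j=8k+1$, and is reduction mod 2 for $j=8k+2$.

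The product of $\rKO(S^I)$ and $\rKO(S^J)$ in $KO(\T^{d+1})$ is the external product if $I\cap J=\emptyset$. It is zero otherwise, since the diagonal $S^1\ra S^1\wedge S^1$ is null-homotopic. Also $\ell_{-\si}=\prod_{\mu:\si_\mu=1}(1+\eta_\mu)$, where $\eta_\mu$ is $\eta$ on the $\mu^{\rm th}$ circle. Writing $I^c$ for the complement of $I$ in $\{0,\ldots,d\}$, we obtain
\begin{equation}
\label{eqTwist}
(x\ot\ell_{-\si})_\tp=\sum_{I\subseteq\{\mu:\si_\mu=1\},\ \vert I\vert\le2}\eta^{\vert I\vert}\,x_{I^c}.
\end{equation}

\begin{dfn}
Call $x\in KO(\T^{d+1})$ {\it even\/} if $x_J\in2\rKO(S^J)$ whenever $\vert J\vert=8k$ or $8k+1$. Call $x$ {\it null\/} if it is even and $x_\tp=0$. Even classes and null classes form subgroups, which contain the trivial bundles, and which coincide if $d=8k$.
\end{dfn}

Equation \eqref{eqTwist} and the facts above give:

\begin{lem}
\label{lemEven}
{\bf(a)} If\/ $\rho(P)$ is even then\/ $a_\si(P)=\rho(P)_\tp$ for all\/ $\si$. In particular, if\/ $\rho(P)$ is null then\/ $a_\si(P)=0$.
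\smallskip

\noindent{\bf(b)} The real bundle\/ $E_\R$ underlying a complex bundle\/ $E$ is even. If\/ $d=9$ then\/ $(E_\R)_\tp=\int_{\T^{10}}\ch_5(E)\bmod2$. In particular, if\/ $d=9$ and\/ $E\cong E^*$ then\/ $E_\R$ is null.
\end{lem}

The next proof discards a cross term in a direct sum and passes to the group completion, as is done for orientations and their analogues in \cite{JTU} and \cite[\S5]{JoUp1}.

\begin{lem}
\label{lemUN}
For every Hermitian bundle\/ $E\ra\T^{d+1},$ the bundle\/ $\mathfrak u(E)$ of skew-Hermitian endomorphisms is even.
\end{lem}

\begin{proof}
We have $\mathfrak u(E\op E')\cong\mathfrak u(E)\op\mathfrak u(E')\op(E^*\ot E')_\R$. By Lemma \ref{lemEven}(b), $E\mapsto\mathfrak u(E)$ induces a homomorphism from $K(\T^{d+1})$ to $KO(\T^{d+1})$ modulo even classes. So we may suppose that $E$ is pulled back from $S^J$ with $\vert J\vert$ even. Then so is $\mathfrak u(E)$, and only the case $\vert J\vert=8k$ needs checking. In that case $\mathfrak u(E)_J=\int_{S^J}\ch(E^*\ot E)=2\mathop{\rm rank}E\cdot\int_{S^J}\ch(E)$ is divisible by 2.
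\end{proof}

With Lemma \ref{lemEven}(a) and Theorem \ref{thmA}(a), this proves Theorem \ref{thmB}(a) for $\SU(N)$ in all dimensions $8k$. From now on $d=8$ or $9$.

\subsection{Proof of parts (a)--(c)}
\label{s52}

\begin{lem}
\label{lemE8}
For every principal\/ $E_8$-bundle\/ $P\ra\T^{d+1},$ the bundle\/ $\Ad(P)$ is null.
\end{lem}

\begin{proof}
The only nonzero homotopy group of $E_8$ below degree 15 is $\pi_3=\Z$ \cite{BoSa}. So $E_8$-bundles on complexes of dimension at most 15 are classified by a class $\la\in H^4(-,\Z)$. The roots of $E_8$ satisfy $\sum_\al\al(\xi)^4=36(\xi,\xi)^2$, and $\la$ corresponds to $\frac12(\xi,\xi)$. Hence $\ch_4(\Ad(P)\ot\C)=6\la^2$, and $\Ad(P)_J=6\int_{\T^J}\la^2$ is divisible by 2 when $\vert J\vert=8$.

Let $Y=\prod_{\vert I\vert=4}S^I$, and $c:\T^{d+1}\ra Y$ be the product of the quotient maps. Then $c^*$ is an isomorphism on $H^4$. The cells of $Y$ have dimensions divisible by 4, and $d+1<12$, so $c$ is homotopic to a map into the 8-skeleton $Y_8$. Therefore $P$ is the pullback of an $E_8$-bundle $P'\ra Y_8$. By the stable splitting of a product of spheres, every class in $KO(Y_8)$ is a sum of classes pulled back from products $S^I\times S^{I'}$ of two factors. Applying this to $\Ad(P')$, we see that $\Ad(P)$ is a sum of classes pulled back from tori $\T^{I\cup I'}$ of dimension at most 8. Thus $\Ad(P)_J=0$ for $\vert J\vert\ge9$.
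\end{proof}

\begin{lem}
\label{lemGroups}
If\/ $G$ is\/ $\SU(2),$ $\Spin(2r)$ with\/ $r\ge2,$ $E_7$ or\/ $G_2,$ then\/ $\Ad(P)$ is null for every principal\/ $G$-bundle\/ $P\ra\T^{d+1}$. If\/ $G$ is\/ $\SU(N)$ or\/ $E_6,$ with\/ $R$ as in Theorem\/ {\rm\ref{thmB}(c),} then\/ $\Ad(P)\op R(P)_\R$ is null, and\/ $\Ad(P)$ is even.
\end{lem}

\begin{proof}
For each inclusion $G\subset G'$ in the following table, the standard branching rules give $\mathfrak g'\cong\mathfrak g\op R_\R\op(\text{trivial})$ as representations of $G$.
\[
\begin{array}{c|c|c}
G&G'&R\\ \hline
E_7&E_8&\mathbf{56}\\
\Spin(14)&E_8&\mathbf{14}\op\mathbf{64}\\
\Spin(2r)&\Spin(2r+2)&\C^{2r}\\
G_2&\Spin(8)&\mathbf{7}\\ \hline
\SU(N)&\Spin(2N)&\bigwedge^2\C^N\\
E_6&E_7&\mathbf{27}
\end{array}
\]
So if $P'$ is the $G'$-bundle induced from a $G$-bundle $P$, then $\Ad(P')=\Ad(P)+R(P)_\R$ modulo trivial bundles.

In the first four rows $\ch_5(R(P))=0$. In the second row this is because $H^{10}(B\Spin(14),\mathbb Q)=0$, and in the others because $R$ is self-dual. So in these rows $\Ad(P)$ is null if and only if $\Ad(P')$ is, by Lemma \ref{lemEven}(b). Starting from Lemma \ref{lemE8}, we get the claim for $E_7$, for $\Spin(2r)$ with $2\le r\le7$, and for $G_2$. It follows for $\SU(2)$, which is a direct factor of $\Spin(4)$. For $r>7$, every $\Spin(2r)$-bundle on $\T^{d+1}$ reduces to $\Spin(14)$, as $\Spin(2r)/\Spin(14)$ is 13-connected, and we use the third row in the other direction. The last two rows and Lemma \ref{lemEven}(b) now give the claims for $\SU(N)$ and $E_6$.
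\end{proof}

Since $\SU(4)=\Spin(6)$, and even classes are null when $d=8$, parts (a) and (b) of Theorem \ref{thmB} follow from Lemmas \ref{lemEven}(a), \ref{lemE8} and \ref{lemGroups} and Theorem \ref{thmA}(a).

For (c), let $d=9$. The same results give a Pfaffian structure for the representation $\Ad\op R_\R$. By additivity, the double covers of $\A_\ep$ for $\Ad$ and for $R_\R$ have the same monodromy. The restriction of $\Pin(2n)\ra\Or(2n)$ to $\U(n)$ is the cover of square roots of the determinant. So by Lemma \ref{lemPin}, the cover for $R_\R$ is the cover of square roots of $w=\det_\C V_R$. Hence the two-valued function
\[
U\longmapsto\pm\,w(U)^{1/2}\cdot\bigl(\text{Majorana vector of }V_{\Ad}(U)\bigr)
\]
has trivial monodromy. Any continuous branch is real analytic, and is $\G$-equivariant since $w$ is gauge invariant and $\G$ is connected. It is a complex Pfaffian structure with twist $w$.

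For the nonexistence claim in (c), by Lemma \ref{lemEven}(a) and Theorem \ref{thmA}(b) it is enough to find $P$ with $\Ad(P)_\tp\ne0$. Let $\omega_1,\ldots,\omega_5$ be the fundamental classes of the factors of $\T^{10}=(\T^2)^5$. Given cocharacters $\xi_1,\ldots,\xi_5$ of a maximal torus of $\SU(N)$, let $P$ be induced from the torus bundle with Chern class $\sum_i\xi_i\omega_i$. By Lemma \ref{lemEven}(b),
\[
\Ad(P)_\tp=\textstyle\sum_{\al>0}\prod_{i=1}^5\al(\xi_i)\bmod2,
\]
which counts the positive roots $\al=e_a-e_b$ that are odd on every $\xi_i$.
\begin{itemize}
\item For $N\ge3$ odd, take $\xi_1=e_1-e_3$ and $\xi_2=\cdots=\xi_5=e_2-e_3$. The roots counted are $e_1-e_2$, and $e_3-e_b$ for $b>3$. There are $N-2$ of them.
\item For $N\ge6$ even, take $\xi_i=e_i-e_5$ for $i\le4$ and $\xi_5=\xi_4$. The roots counted are $e_5-e_b$ for $b>5$. There are $N-5$ of them.
\end{itemize}
In both cases $\Ad(P)_\tp\ne0$. Finally, under $\SU(6)\subset E_6$ we have $\mathfrak e_6=\mathfrak{su}(6)\op\R^3\op(\bigwedge^3\C^6)_\R$, and $\bigwedge^3\C^6$ is self-dual. So the $E_6$-bundle induced from the example with $N=6$ also has $\Ad(P)_\tp\ne0$. This proves (c).

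\subsection{Proof of part (d)}

The root system of $G$ contains a subsystem of type $B_2$. So there are orthogonal long roots $\al,\be$ such that $\frac12(\al+\be)$ is a root. As $\al\pm\be$ are not roots, we get a homomorphism $\SU(2)\times\SU(2)\ra G$.

Since $\al$ is long, every root $\zeta\ne\pm\al$ has $\vert\zeta(\al^\vee)\vert\le1$, and similarly for $\be$. Hence $\mathfrak g$ is a sum of representations on which one of the two factors acts trivially, together with $b$ copies of the real representation $\R^4$ with complexification $\C^2\ot\C^2$. Here $b$ is the number of roots $\zeta$ with $\zeta(\al^\vee)=\zeta(\be^\vee)=1$. Minus the product of the reflections in $\al$ and $\be$ acts on this set of roots by $\zeta\mapsto\al+\be-\zeta$. This involution has exactly one fixed point, so $b$ is odd.

Let $P_0\ra S^4\times S^4$ be the $G$-bundle induced from the $\SU(2)$-bundles with $c_2=1$ on the two factors. The bundle associated to $\C^2\ot\C^2$ has $\int\ch_4=1$. So the component of $\Ad(P_0)$ in $\rKO(S^4\wedge S^4)=\Z$ is $b$.

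Split $\{0,\ldots,d\}=J_1\amalg J_2$ with $0\in J_1$ and $\vert J_1\vert=5$, so that $\vert J_2\vert=4$ or $5$. Let $P$ be the pullback of $P_0$ under
\[
\T^{d+1}\longrightarrow S^{J_1}\times S^{J_2}\longrightarrow S^4\times S^4,
\]
where each map $S^{J_i}\ra S^4$ is the suspended Hopf map if $\vert J_i\vert=5$, and a homeomorphism if $\vert J_i\vert=4$. Pullback by the suspended Hopf map is multiplication by $\eta$, so $\Ad(P)_\tp=\eta^{d-7}b\ne0$. The only other components of $\Ad(P)$ are indexed by $\emptyset,J_1,J_2$, and these do not occur in \eqref{eqTwist}. Thus $a_\si(P)\ne0$ for all $\si$, and the sampled loop $(U^t)$ of $P$ from \S\ref{s4} has nontrivial monodromy.

It remains to rule out a twist. Let $P^{(2)}$ be the pullback of $P$ by $t\mapsto2t$ in coordinate 0. This induces a map of degree 2 on $S^{J_1}$. As $\pi_5(S^4)=\Z_2$, the bundle $P^{(2)}$ is isomorphic to a pullback from $\T^{J_2}$. So it extends, with its connection, over $B\times\T^d$, where $B$ is a disc with boundary $S^1$. Trivialize the extension over $B\times\La$ and sample it. For $\min_\mu L_\mu$ large we get a map $B\ra\A_\ep$ whose boundary value at each $t$ is gauge equivalent to $U^{2t}$.

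Let $w:\A_\ep\ra\U(1)$ be continuous and gauge invariant. Then $t\mapsto w(U^{2t})$ extends over $B$, so $t\mapsto w(U^t)$ has winding number zero, and has a continuous square root. If $Z$ were a complex Pfaffian structure with twist $w$, then $w(U^t)^{-1/2}Z(U^t)$ would be a continuous choice of Majorana vector round the loop $(U^t)$. This contradicts $a_\si(P)\ne0$, and completes the proof of Theorem \ref{thmB}.

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{Adam} D.H. Adams, {\it On the continuum limit of fermionic topological charge in lattice gauge theory}, J. Math. Phys. 42 (2001).

\bibitem{AFFMOY} S. Aoki, H. Fukaya, M. Furuta, S. Matsuo, T. Onogi and S. Yamaguchi, {\it The index of lattice Dirac operators and K-theory}, arXiv:2407.17708.

\bibitem{ABS} M.F. Atiyah, R. Bott and A. Shapiro, {\it Clifford modules}, Topology 3, suppl.~1 (1964).

\bibitem{BaCa} O. B\"ar and I. Campos, {\it Global anomalies in chiral gauge theories on the lattice}, Nucl. Phys. B581 (2000).

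\bibitem{BoSa} R. Bott and H. Samelson, {\it Applications of the theory of Morse to symmetric spaces}, Amer. J. Math. 80 (1958).

\bibitem{CKS} M. Clancy, D.B. Kaplan and S. Sen, {\it Generalized Ginsparg--Wilson relations}, Phys. Rev. D 109 (2024).

\bibitem{CGM} A. Connes, M. Gromov and H. Moscovici, {\it Conjecture de Novikov et fibr\'es presque plats}, C. R. Acad. Sci. Paris 310 (1990).

\bibitem{GHOTY} I. Garc\'\i a-Etxebarria, H. Hayashi, K. Ohmori, Y. Tachikawa and K. Yonekura, {\it 8d gauge anomalies and the effective Green--Schwarz mechanism}, JHEP 11 (2017), 177.

\bibitem{HJL} P. Hern\'andez, K. Jansen and M. L\"uscher, {\it Locality properties of Neuberger's lattice Dirac operator}, Nucl. Phys. B552 (1999).

\bibitem{InSu} T. Inagaki and H. Suzuki, {\it Majorana and Majorana--Weyl fermions in lattice gauge theory}, JHEP 07 (2004), 038.

\bibitem{JTU} D. Joyce, Y. Tanaka and M. Upmeier, {\it On orientations for gauge-theoretic moduli spaces}, Adv. Math. 362 (2020).

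\bibitem{JoUp1} D. Joyce and M. Upmeier, {\it Orientation data for moduli spaces of coherent sheaves over Calabi--Yau $3$-folds}, Adv. Math. 381 (2021).

\bibitem{JoUp2} D. Joyce and M. Upmeier, {\it Bordism categories and orientations of moduli spaces}, arXiv:2503.20456.

\bibitem{Kubo} Y. Kubota, {\it The index theorem of lattice Wilson--Dirac operators via higher index theory}, Ann. Henri Poincar\'e 23 (2022).

\bibitem{Lusc1} M. L\"uscher, {\it Topology of lattice gauge fields}, Comm. Math. Phys. 85 (1982).

\bibitem{Lusc2} M. L\"uscher, {\it Weyl fermions on the lattice and the non-abelian gauge anomaly}, Nucl. Phys. B568 (2000).

\bibitem{Neub1} H. Neuberger, {\it Exactly massless quarks on the lattice}, Phys. Lett. B417 (1998).

\bibitem{Neub2} H. Neuberger, {\it Witten's $\SU(2)$ anomaly on the lattice}, Phys. Lett. B437 (1998).

\bibitem{Suzu} H. Suzuki, {\it Real representation in chiral gauge theories on the lattice}, JHEP 10 (2000), 039.

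\bibitem{Yama} M. Yamashita, {\it A lattice version of the Atiyah--Singer index theorem}, Comm. Math. Phys. 385 (2021).

\end{thebibliography}
\end{document}
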